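\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{hyp}{Hypothesis R}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tN}{\widetilde N}

\begin{document}

\title[Non-integer moments]{Lower order terms for the non-integer moments of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis and a uniform version of the ratios conjecture, we obtain a complete asymptotic expansion for the $2k$-th moment of $|\zeta(1/2+it)|$ for every complex $k$ with $\Re k\geq0$. We also find, unconditionally, the asymptotic behaviour of its $r$-th coefficient as $r\to\infty$. The expansion diverges for all $k$ outside a discrete set, and in particular for every non-integer $k$ between $0$ and $7/2$. The constant governing the divergence is evaluated by means of determinants of binomial coefficients.
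\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the lower order terms of
\[
M_k(T)=\int_T^{2T}|\zeta(1/2+it)|^{2k}\,dt
\]
when $k$ is not an integer. We derive all of them from the Riemann hypothesis (RH) and the ratios conjecture, and we determine how fast they grow.

For $k=1$ and $k=2$ the asymptotics of $M_k(T)$ are classical. For real $k>0$ the expected order of magnitude is $T(\log T)^{k^2}$. The lower bound is known for all $k$ \cite{RS,HS}. The upper bound is known for $k\leq2$ \cite{HRS}, and for all $k$ on RH \cite{S1,Ha}. Keating and Snaith \cite{KS} used random matrices to predict the leading constant for all $k$ with $\Re k>-1/2$.

Conrey, Farmer, Keating, Rubinstein, and Snaith (CFKRS) \cite{CFKRS} went further, and conjectured the full main term. Their recipe multiplies together $2k$ approximate functional equations, so it requires $k$ to be an integer. The approach through multiple Dirichlet series \cite{DGH} has the same restriction. In his ICM address, Soundararajan \cite[\S5]{S2} records as an open problem the task of giving an asymptotic expansion for non-integer $k$.

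The closest earlier work is a second paper of CFKRS \cite{CFKRS2}. There the coefficients of the conjectured main term are written using Taylor coefficients of an Euler product and polynomials in $k$. These expressions make sense for non-integer $k$, and CFKRS tested them numerically. Dehaye \cite{D} expressed the polynomials through skew tableaux. Goulden, Huynh, Rishikesh, and Rubinstein \cite{GHRR} treated symplectic and orthogonal families, and Hiary and Rubinstein \cite{HR} studied the coefficients for large integer $k$.

Interpolation in $k$ provides a candidate for the expansion, but it leaves two questions. The first is whether the candidate follows from the recipe, since a function is not determined by its values at the integers. The second is whether the resulting series, which no longer terminates, converges. To our knowledge neither has been answered, and we take up both.

\subsection{The ratios conjecture and the main results}

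An \emph{alphabet} is a finite formal sum $A=\sum a_i[\alpha_i]$ of points $\alpha_i\in\C$ with multiplicities $a_i\in\C$. We write
\[
\langle A,\phi\rangle=\sum a_i\phi(\alpha_i),\quad
\prod_{s\in A}\phi(s)=\prod\phi(\alpha_i)^{a_i},\quad
p_j(A)=\sum a_i\alpha_i^j,\quad A^-=\sum a_i[-\alpha_i],
\]
and extend $[\alpha]*[\beta]=[\alpha+\beta]$ bilinearly. Powers of linear factors are principal, and powers of $\zeta$ are continued from the right. Let
\[
\zeta_A(s)=\prod_{\alpha\in A}\zeta(s+\alpha)=\sum_{n\geq1}\frac{\tau_A(n)}{n^s},
\]
and define
\begin{gather}
\cA(A,B)=\prod_p\Big(\sum_{n\geq0}\frac{\tau_A(p^n)\tau_B(p^n)}{p^n}\prod_{s\in A*B}(1-p^{-1-s})\Big),\label{eq:A}\\
H(A,B)=\cA(A,B)\prod_{s\in A*B}s\zeta(1+s),\qquad Z(A,B)=\prod_{s\in A*B}s^{-1}.\notag
\end{gather}
The function $H$ is holomorphic when all points are near $0$.

Suppose that all multiplicities are $\pm1$. A \emph{swap} is an alphabet $X=V^--U$, where $U$ and $V$ are sums of equally many points of multiplicity $+1$, chosen from $A$ and $B$ respectively. For a function $f$, put
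\begin{equation}\label{eq:R}
\cR_x[f](A,B)=\sum_X e^{xp_1(X)}f(A+X,B-X^-)Z(A+X,B-X^-),
\end{equation}
extended by continuity to coincident points. Throughout, $x=\log(t/2\pi)$. The ratios conjecture of Conrey, Farmer, and Zirnbauer \cite{CFZ}, in the notation of swaps \cite{CS}, says that $\zeta_A(1/2+it)\zeta_B(1/2-it)$ has local mean value $\cR_x[H](A,B)$. We use it in the following form.

\begin{hyp}
There are $\eta,\delta>0$ such that the following holds for each $K\geq1$ and all $T\geq T_0(K)$. Let $A$ and $B$ have integer multiplicities whose absolute values sum to at most $K\log\log T$. Let their points have modulus at most $\eta$ and real part at least $(\log T)^{-K}$. Then
\[
\Big|\int_T^{2T}\big(\zeta_A(\tfrac12+it)\zeta_B(\tfrac12-it)-\cR_x[H](A,B)\big)\,dt\Big|\leq T\exp(-(\log T)^\delta).
\]
\end{hyp}

The usual statement has the far stronger error term $O(T^{1/2+\varepsilon})$. However, it fixes the number of factors and keeps the denominators at distance $\gg1/\log T$ from the critical line, so it does not formally imply Hypothesis~R. Note that only integer powers of $\zeta$ occur in the hypothesis.

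Next we define the coefficients. For $p_0(X)=0$, expand in Schur functions
\begin{equation}\label{eq:b}
\cH(X):=H(k[0]+X,\,k[0]-X^-)=\sum_\lambda b_\lambda(k)s_\lambda(X).
\end{equation}
Let $c(\square)$ and $h(\square)$ be the content and hook length of a box, and let $G$ be the Barnes function. For $\Re k>-1/2$, set
\begin{equation}\label{eq:c}
\begin{gathered}
g(k)=\frac{G(1+k)^2}{G(1+2k)},\qquad
N_\lambda(k)=\prod_{\square\in\lambda}\frac{k^2-c(\square)^2}{h(\square)},\\
c_r(k)=g(k)\sum_{|\lambda|=r}b_\lambda(k)N_\lambda(k).
\end{gathered}
\end{equation}
We check in Section~\ref{sec:terms} that these are the interpolated coefficients of \cite{CFKRS2}.

\begin{theorem}\label{thm:moments}
Assume RH and Hypothesis R. For every $k\in\C$ with $\Re k\geq0$ and every $J\geq1$,
\[
M_k(T)=\int_T^{2T}\sum_{r=0}^{J-1}c_r(k)\Big(\log\frac t{2\pi}\Big)^{k^2-r}dt+O_{k,J}\big(T(\log T)^{\Re(k^2)-J}\big).
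\]
\end{theorem}

Our second result requires no hypothesis.

\begin{theorem}\label{thm:growth}
Let $\Re k>-1/2$ and $D=(k-1)(k-2)/2$. As $r\to\infty$,
\[
c_r(k)=g(k)\,(-2)^r\,r!\;r^{-D-3}\big(\Theta(k)+o(1)\big),\qquad
\Theta(k)=-\frac{2k\sin\pi k}{\pi}\,W(k)S(k),
\]
where $W$ and $S$ are the entire functions given in \eqref{eq:W} and \eqref{eq:S}. Moreover, $\Theta(k)\neq0$ for every non-integer real $k$ with $-1/2<k\leq7/2$.

Consequently $\sum_rc_r(k)x^{-r}$ diverges for every $x\neq0$ when $k$ is such a number, and also for all $k$ in $\Re k>-1/2$ outside a discrete set.
\end{theorem}

Thus the polynomial main term for integer $k$ has no convergent counterpart for general $k$. We do not decide what happens at non-integer zeros of $\Theta$.

We give some examples. The number $b_\emptyset(k)=\cA(k[0],k[0])$ is the usual arithmetic factor, so $c_0(k)$ is the Keating--Snaith constant. Since $b_\lambda=b_{\lambda'}$, the next two coefficients are
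\[
c_1(k)=g(k)k^2b_{(1)}(k),\qquad c_2(k)=g(k)k^2(k^2-1)b_{(2)}(k).
\]
For $k=1$ we recover $x+2\gamma$, with $\gamma$ Euler's constant. For the first absolute moment, Theorem~\ref{thm:growth} and Proposition~\ref{prop:S} show that $c_r(1/2)$ is asymptotic to a positive constant times $(-2)^rr!\,r^{-27/8}$.

Section~\ref{sec:terms} treats the Euler product and integer $k$. In Section~\ref{sec:growth} we prove the asymptotic formula of Theorem~\ref{thm:growth}, and in Section~\ref{sec:det} the non-vanishing of $\Theta$. Theorem~\ref{thm:moments} is proved in Section~\ref{sec:moments}. There we rewrite \eqref{eq:R} as a sum of contour integrals in which the multiplicities can be complex.

\subsection{Symmetric function theory}

We follow \cite[Chapter I]{M}. In particular, $\lambda'$ is the conjugate of $\lambda$, and $f^{\lambda/\mu}$ counts standard tableaux. A symmetric function is evaluated at an alphabet through the power sums $p_j$, $j\geq1$. Thus $s_\lambda(-X^-)=s_{\lambda'}(X)$.

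We call $X=\sum_{i=1}^d([u_i]-[-v_i])$ \emph{balanced}, and put $\|X\|=\sum(|u_i|+|v_i|)$. A function of $X$ is holomorphic if it is holomorphic in the $u_i,v_i$ for each $d$. Below, $f=\sum f_\lambda s_\lambda$ is a series in the $p_j$ which is holomorphic for small $\|X\|$.

If $\lambda$ has Frobenius coordinates $(q_1,\dots,q_d\,|\,q_1',\dots,q_d')$, then
\begin{equation}\label{eq:hooks}
s_\lambda(1^m)=\prod_{\square\in\lambda}\frac{m+c(\square)}{h(\square)},\qquad
\prod_{\square\in\lambda}\frac1{h(\square)}=\frac{\det\big(1/(q_i+q_j'+1)\big)}{\prod q_i!\,q_i'!}.
\end{equation}
We need two formulas for extracting $f_\lambda$. The first is
\begin{equation}\label{eq:frob}
f_\lambda=\frac1{(2\pi i)^{2d}}\oint f(X)\det\Big(\frac1{u_i+v_j}\Big)\prod_{i=1}^d\frac{du_i\,dv_i}{u_i^{q_i+1}v_i^{q_i'+1}},
\end{equation}
over circles about $0$ with $|u_i|\neq|v_j|$. It suffices to check this for the Cauchy kernel $f(X)=\sum s_\lambda(X)s_\lambda(Y)$. By \cite[I.3, Ex.~9]{M}, the product of $f$ and the determinant is then
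\[
\det\Big(\frac1{u_i+v_j}+\sum_{a,b\geq0}s_{(a|b)}(Y)u_i^av_j^b\Big).
\]
Every term in the Laurent expansion of $1/(u_i+v_j)$ has a negative exponent, so these entries contribute nothing, and Giambelli's formula gives $s_\lambda(Y)$.

The second formula separates the first row. For $n\geq\mu_1$,
\begin{equation}\label{eq:row}
f_{(n,\mu)}=\text{the coefficient of $z^ns_\mu(Y)$ in }\ f([z]-[0]+Y)\prod_{y\in Y}(1-y/z).
\end{equation}
This follows from the definition of $s_\lambda$ as a ratio of alternants, on removing the first variable from the Vandermonde determinant.

\section{Terms of the asymptotic expansion}\label{sec:terms}

\subsection{The Euler product}

For $A=\sum a_i[\alpha_i]$, put
\[
A_p(j)=\sum a_ip^{-j\alpha_i},\qquad |A|=|p_0(A)|+\sum|a_i\alpha_i|,\qquad
\wedge^2A=\tfrac12\Big(A*A-\sum a_i[2\alpha_i]\Big).
\]
Then $\wedge^2(A+B)=\wedge^2A+A*B+\wedge^2B$, $\wedge^2[\alpha]=0$, and $\wedge^2(-[\alpha])=[2\alpha]$.

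Writing $A=p_0(A)[0]+\sum a_i([\alpha_i]-[0])$, we see that for a fixed smooth compactly supported $\phi$ on $\C$ and fixed $m$,
\begin{equation}\label{eq:smooth}
\langle A_1*\dots*A_m,\phi\rangle\ll|A_1|\cdots|A_m|.
\end{equation}
Similarly, if $\sigma\geq0$ and all $\Re\alpha_i\geq-\sigma$, then $A_p(j)\ll_\varepsilon|A|\,p^{j(\sigma+\varepsilon)}$.

\begin{lemma}\label{lem:euler}
Fix $\sigma<2/3$. Suppose that $|A_p(j)|\leq Kp^{j\sigma_1}$ and $|B_p(j)|\leq Kp^{j\sigma_2}$ for all $p$ and $j$, where $K\geq1$ and $\sigma_1+\sigma_2\leq\sigma$. Multiply the $p$-th factor of \eqref{eq:A} by $\prod_{s\in\wedge^2A*\wedge^2B}(1-p^{-2-s})^{-1}$. The resulting Euler product $\cA^*(A,B)$ converges absolutely and uniformly, and is bounded by $\exp(O(K^{12}))$. If $\sigma<1/2$, the same is true of $\cA(A,B)$.
\end{lemma}

\begin{proof}
In the $p$-th factor, replace $p^{-n}$, $p^{-1-s}$, $p^{-2-s}$ by $y^n$, $yp^{-s}$, $y^2p^{-s}$. For $\cA$, the power series in $y$ begins
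\[
1-(\wedge^2A)_p(1)\,(\wedge^2B)_p(1)\,y^2.
\]
So for $\cA^*$ it is $1+O(y^3)$. We have $|\tau_A(p^n)|\leq\binom{K+n-1}np^{n\sigma_1}$ and $\binom{K+n-1}n^2\leq\binom{K^2+n-1}n$. Hence both series are majorized, coefficient by coefficient, by $(1-p^\sigma y)^{-4K^4}$.

Put $y=1/p$ and $w=K^4p^{\sigma-1}$. If $w\leq1/8$, the factor of $\cA^*$ is $1+O(w^3)$. Otherwise it is at most $\exp(O(w))\leq\exp(O(w^3))$ in modulus. Now sum over $p$. For $\cA$, replace $w^3$ by $w^2$.
\end{proof}

The function $s\zeta(1+s)$ is entire and has no zero in $|s|<3$. We can therefore write
\begin{equation}\label{eq:Hstar}
H(A,B)=H^*(A,B)\prod_{s\in\wedge^2A*\wedge^2B}(1+s),
\end{equation}
where
\[
H^*(A,B)=\cA^*(A,B)\prod_{s\in A*B}s\zeta(1+s)\prod_{s\in\wedge^2A*\wedge^2B}\frac1{(1+s)\zeta(2+s)}.
\]
Take $A=k[0]+X$ and $B=k[0]-X^-$, with $X$ balanced. The points of $B$ are the negatives of those of $A$, so Lemma~\ref{lem:euler} applies with $\sigma_1+\sigma_2\leq\|X\|+\varepsilon$. Together with \eqref{eq:smooth}, this shows that
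\begin{equation}\label{eq:Hstarbound}
H^*(k[0]+X,k[0]-X^-)\text{ is holomorphic and bounded for }\|X\|\leq13/20.
\end{equation}
The bound is independent of the number of points of $X$.

Every factor of $H$ is a function of power sums, which justifies \eqref{eq:b}. Since $H(A,B)=H(B,A)$, we have $\cH(X)=\cH(-X^-)$, and so $b_\lambda=b_{\lambda'}$.

\subsection{Integer $k$}

The following is a form of Dehaye's formula \cite{D}.

\begin{lemma}\label{lem:integer}
Let $k$ be a positive integer, and let $A$ and $B$ each be a sum of $k$ points. Let $f(A,B)$ be a series in the power sums of $A$ and $B$, holomorphic near $0$, and write $f(k[0]+X,k[0]-X^-)=\sum f_\lambda s_\lambda(X)$. As all the points tend to $0$,
\[
\cR_x[f](A,B)\longrightarrow g(k)\sum_\lambda f_\lambda N_\lambda(k)x^{k^2-|\lambda|}.
\]
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_{2k}$ be the points of $A+B^-$. Swaps correspond to $k$-subsets $I$, with $A+X=\sum_{i\in I}[z_i]$. So \eqref{eq:R} has the form
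\[
\sum_I\phi(z_I)\prod_{i\in I,\,j\notin I}(z_i-z_j)^{-1},
\]
where $\phi$ is symmetric and holomorphic, and depends holomorphically on the parameters $z$. This sum can be written as a contour integral of $\phi$ \cite[\S2.5]{CFKRS}, so it is continuous in $\phi$ and $z$.

For $\phi=s_\mu$, Laplace expansion shows that the sum is $s_{\mu-(k^k)}(z)$ if $\mu\supseteq(k^k)$, and $0$ otherwise. The limit is therefore the coefficient of $s_{(k^k)}$ in $e^{xp_1}\sum f_\lambda s_\lambda$. By Pieri's rule, $\lambda\subseteq(k^k)$ contributes $f_\lambda x^{k^2-|\lambda|}\prod_{\square\in\hat\lambda}h(\square)^{-1}$, where $\hat\lambda$ is the rotated complement of $\lambda$ in the square. Now
\[
s_{\hat\lambda}(1^k)=s_\lambda(1^k),\qquad
\prod_{\square\in\hat\lambda}(k+c(\square))\prod_{\square\in\lambda}(k-c(\square))=\frac1{g(k)}.
\]
By \eqref{eq:hooks}, the product over $\hat\lambda$ equals $g(k)N_\lambda(k)$. Finally, $N_\lambda(k)=0$ if $\lambda\not\subseteq(k^k)$.
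\end{proof}

With $f=H$, the limit is the CFKRS polynomial, so \eqref{eq:c} gives its coefficients. Both \eqref{eq:c} and the formula of \cite{CFKRS2} are $g(k)$ times a linear combination of the Taylor coefficients of $H$, with weights that are polynomials in $k$. Applying the lemma to arbitrary $f$ shows that the weights agree for large integers $k$. Hence the two formulas agree for all $k$.

\section{Growth of the coefficients}\label{sec:growth}

In this section $k$ is fixed. We show that the sum \eqref{eq:c} is dominated by partitions with one long row or one long column. Removing the first row of a partition lowers the remaining contents by one, so we also need
\[
\tN_\mu(k)=\prod_{\square\in\mu}\frac{k^2-(c(\square)-1)^2}{h(\square)}.
\]

\begin{lemma}\label{lem:cauchy}
Let $|\lambda|=r\geq1$ and $\rho>0$. Suppose that $f$ is holomorphic, with $|f|\leq F$, on the balanced alphabets which have $\|X\|\leq\rho$ and whose points have modulus at most $\rho\max(\lambda_1,\lambda_1')/r$. Then
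\[
|f_\lambda|\big(|N_\lambda(k)|+|\tN_\lambda(k)|\big)\leq F\rho^{-r}r!\exp\big(O(\sqrt r\log2r)\big).
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:frob} with $|u_i|=\rho(q_i+\frac14)/r$ and $|v_i|=\rho(q_i'+\frac34)/r$. These radii sum to $\rho$, and $|u_i+v_j|\geq\rho/2r$. Since $q!\leq e(q+1)e^{-q}(q+\frac14)^q$, we get
\[
|f_\lambda|\prod q_i!\,q_i'!\leq F\,d!\,(2r/\rho)^d(r/e\rho)^{r-d}(er)^{2d}.
\]
The $i$-th diagonal hook contributes $O(r^2q_i!^2q_i'!^2)$ to the numerator of $N_\lambda$ or of $\tN_\lambda$. By \eqref{eq:hooks}, both polynomials are thus at most $d!\,(Cr^2)^d\prod q_i!\,q_i'!$ in modulus, with $C$ depending on $k$. To finish, use $d\leq\sqrt r$ and $(r/e)^r\leq r!$.
\end{proof}

There are $\exp(O(\sqrt r))$ partitions of $r$, so the same bound holds after summing over $\lambda$.

\subsection{Partitions with no long row or column}

\begin{proposition}\label{prop:bulk}
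The partitions of $r$ with $\max(\lambda_1,\lambda_1')\leq24r/25$ contribute $O(1.99^r\,r!)$ to $\sum b_\lambda N_\lambda$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:cauchy} to $\cH$ with $\rho=0.51$. By \eqref{eq:Hstarbound}, it suffices to show that the product in \eqref{eq:Hstar} is holomorphic and bounded on the set in that lemma.

Let $A=k[0]+X$ and $B=k[0]-X^-$. The alphabet $\wedge^2A$ consists of the terms $[-2v_j]$, and of sums of at most two distinct members of the list $u_i,-v_j$. Likewise $\wedge^2B$ consists of the terms $[-2u_i]$, and of sums of at most two distinct members of the list $-u_i,v_j$. So, apart from the terms $[-2u_i-2v_j]$, every point of $\wedge^2A*\wedge^2B$ is an integer combination of the variables with at most one coefficient $-2$ and all others in $\{0,\pm1\}$. Such a point has modulus at most $\frac{49}{25}\rho<1$. The exceptional terms have multiplicity $+1$ and give polynomial factors. This proves holomorphy.

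Choose a smooth compactly supported $\phi$ which equals $\log(1+s)$ for $|s|\leq\frac{49}{25}\rho$, and satisfies $\Re\phi(s)\geq\log|1+s|$ for $|s|\leq2$. The logarithm of the modulus of the product is at most $\Re\langle\wedge^2A*\wedge^2B,\phi\rangle$, which is $O(1)$ by \eqref{eq:smooth}.
\end{proof}

\subsection{Partitions with a long row}

For balanced $Y$, define
\begin{equation}\label{eq:Psi}
\Psi(Y)=\prod_{s\in\wedge^2((k-1)[0]+Y)}(1+s)=\sum_\mu\psi_\mu(k)s_\mu(Y).
\end{equation}
The Taylor coefficients of $\log\Psi$ are polynomials in $k$, and hence so are the $\psi_\mu(k)$. The argument just given shows that $\Psi$ is holomorphic and bounded for $\|Y\|\leq4/5$. By Lemma~\ref{lem:cauchy}, the series
\begin{equation}\label{eq:S}
S(k)=\sum_\mu\Big(-\frac12\Big)^{|\mu|}\frac{\psi_\mu(k)\tN_\mu(k)}{\Gamma(|\mu|-D)}
\end{equation}
converges absolutely and locally uniformly in $k$. So $S$ is entire.

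Now take $X=[z]-[0]+Y$, with $|z|\leq3/5$ and $\|Y\|\leq1/20$. The terms of $\wedge^2A*\wedge^2B$ in which $z$ has coefficient $-2$ make up $[-2z]*\wedge^2((k-1)[0]+Y)$, whose total multiplicity is $D$. All other points have modulus at most $4/5$. By \eqref{eq:smooth}, \eqref{eq:Hstar} and \eqref{eq:Hstarbound},
\begin{equation}\label{eq:factor}
\cH([z]-[0]+Y)\prod_{y\in Y}(1-y/z)=(1-2z)^D\,\Psi\Big(\frac Y{1-2z}\Big)V(z,Y).
\end{equation}
Here $Y/(1-2z)$ is obtained by dividing each point by $1-2z$. The function $V$ is holomorphic for $\|Y\|<|z|\leq3/5$, and is bounded when also $|z|\geq1/4$.

Put $W(k)=V(1/2,0)$. When $Y=0$ we have $A*B=(k^2-2)[0]+(k+1)[z]-(k-1)[-z]$. Extracting $\zeta(2-2z)^{-D}$ from \eqref{eq:A} and letting $z\to1/2$ gives
\begin{multline}\label{eq:W}
W(k)=\tfrac14\,\zeta(\tfrac32)^{k+1}|\zeta(\tfrac12)|^{1-k}\\
\times\prod_pw_p(k)(1-p^{-1})^{k^2-2-D}(1-p^{-3/2})^{k+1}(1-p^{-1/2})^{1-k}.
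\end{multline}
The product converges absolutely and locally uniformly in $k$. By Parseval's formula, with $q=p^{-1/2}$,
\begin{equation}\label{eq:wp}
w_p(k)=\frac1{2\pi}\int_{-\pi}^\pi|1-qe^{i\theta}|^{-2k}\,\frac{(1-qe^{i\theta})(1-e^{-i\theta})}{(1-qe^{-i\theta})(1-q^2e^{i\theta})}\,d\theta.
\end{equation}

\begin{proposition}\label{prop:row}
The partitions of $r$ with $\lambda_1>24r/25$ contribute
\[
(-2)^rr!\,r^{-D-3}\big(\tfrac12\Theta(k)+o(1)\big)
\]
to $\sum b_\lambda N_\lambda$.
\end{proposition}

\begin{proof}
Write $\lambda=(n,\mu)$ and $m=|\mu|=r-n$, so that $m/n<1/20$. We have
\[
N_\lambda=\tN_\mu\prod_{c=0}^{n-1}(k^2-c^2)\prod_{j=1}^n(n-j+1+\mu_j')^{-1}.
\]
Hence $N_\lambda\ll n!\,n^{-2}|\tN_\mu|$ uniformly. For fixed $\mu$, the product formula for the sine gives
\begin{equation}\label{eq:Nrow}
N_\lambda=(-1)^{n-1}\frac{n!}{n^2}\Big(\frac{k\sin\pi k}\pi\,\tN_\mu+o(1)\Big).
\end{equation}

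The coefficient of $s_\mu(Y)$ in \eqref{eq:factor} is $(1-2z)^{D-m}$ times a function holomorphic in $0<|z|\leq3/5$, whose value at $z=1/2$ is $\psi_\mu W(k)$. By \eqref{eq:row} and the method of Darboux \cite{FO}, for fixed $\mu$,
\begin{equation}\label{eq:brow}
b_\lambda=2^nn^{m-D-1}\Big(\frac{\psi_\mu W(k)}{\Gamma(m-D)}+O(1/n)\Big).
\end{equation}
Since $n!\,n^m\sim r!$, multiplying \eqref{eq:Nrow} by \eqref{eq:brow} and summing over $\mu$ gives the stated main term. It remains to justify the summation by dominated convergence.

Let $m\geq1$ and $\rho=m/n$. Let $\mathcal C$ be the boundary of the region obtained from $|z|\leq3/5$ by removing the disc $|1-2z|<\frac54\rho$ and cutting along the real axis to its right. Let $f(Y)$ be the integral over $\mathcal C$ of the right side of \eqref{eq:factor} against $z^{-n-1}dz/2\pi i$. By \eqref{eq:row}, $f_\mu=b_{(n,\mu)}$.

If $\|Y\|\leq\rho$ and $z\in\mathcal C$, then $\|Y/(1-2z)\|\leq4/5$, so $\Psi$ and $V$ are bounded. On the small circle,
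\[
|2z|^{-n}\leq(1-\tfrac54\rho)^{-n}\leq e^{4m/3}.
\]
The cut contributes
\[
\ll2^n\int_{1/n}^\infty y^{\Re D}e^{-ny/2}\,dy\ll2^nn^{-\Re D-1},
\]
and the outer circle contributes $O((5/3)^n)$. Altogether
\[
f(Y)\ll2^nn^{-\Re D-1}m^{O(1)}e^{4m/3}.
\]
Lemma~\ref{lem:cauchy} now gives
\begin{align*}
\sum_{|\mu|=m}|b_{(n,\mu)}N_{(n,\mu)}|
&\ll2^nn!\,n^{-\Re D-3}(n/m)^m\,m!\,e^{4m/3+O(\sqrt m\log2m)}\\
&\ll2^rr!\,r^{-\Re D-3}\big(e^{1/3}/2\big)^me^{O(\sqrt m\log2m)}.
\end{align*}
As $e^{1/3}<2$, this is summable over $m$.
\end{proof}

Partitions with a long column contribute the same amount, because $b_\lambda N_\lambda$ is invariant under conjugation. Propositions~\ref{prop:bulk} and~\ref{prop:row} therefore prove the asymptotic formula in Theorem~\ref{thm:growth}.

\section{A determinant of binomial coefficients}\label{sec:det}

The terms of \eqref{eq:S} do not all have the same sign. We shall rearrange the series so that they do. For integer $k$, the number $\psi_\mu(k)$ is a determinant of binomial coefficients, as was found by Lascoux \cite{L}. We evaluate this determinant through the staircase Schur function, and pass to complex $k$ by polynomiality. The same technique is used in \cite[\S4]{GHRR} for the Schur coefficients of closely related products.

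For partitions $\nu$ into odd parts, define rational functions $\chi(\nu)$ of $D$ as follows. Put $\chi(\nu)=1$ if $\nu$ has no part exceeding $1$. Otherwise, call the largest part $2j+1$ and the remaining partition $\nu$, and put
\begin{equation}\label{eq:rec}
(|\nu|+2j-D)\,\chi(\nu,2j+1)=\frac12\sum_{\substack{a+b=2j\\a,b\text{ odd}}}\chi(\nu,a,b)+\sum_i\nu_i\,\chi(\nu+2je_i).
\end{equation}
Here $a,b\geq1$, and $\nu+2je_i$ is $\nu$ with its $i$-th part increased by $2j$. The recursion lowers the weight by one. It is a version of the Virasoro constraints for the generalized Br\'ezin--Gross--Witten model \cite{Al}, though we do not use this.

\begin{proposition}\label{prop:S}
If $D\notin\{0,1,2,\dots\}$, then
\[
S(k)=\frac1{\Gamma(-D)}\sum_{m\geq0}\ \sum_{\substack{|\nu|=m\\\nu_i\text{ odd}}}\frac{\chi(\nu)(k+1)^{l(\nu)}}{z_\nu},
\]
where $l(\nu)$ is the number of parts and $z_\nu$ is the order of the centralizer of a permutation of type $\nu$.
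\end{proposition}

\begin{proof}
By \eqref{eq:S}, it is enough to prove that
\begin{equation}\label{eq:Sidentity}
\sum_{|\mu|=m}\psi_\mu\tN_\mu=2^mD(D-1)\cdots(D-m+1)\sum_{\substack{|\nu|=m\\\nu_i\text{ odd}}}\frac{\chi(\nu)(k+1)^{l(\nu)}}{z_\nu}.
\end{equation}
Both sides are rational in $k$, so we may assume that $n=k-1$ is a large integer. The staircase $\delta_n=(n-1,\dots,1,0)$ has weight $D$, and $s_{\delta_n}(y_1,\dots,y_n)=\prod_{i<j}(y_i+y_j)$. Taking $Y=\sum_{i\leq n}([y_i]-[0])$ in \eqref{eq:Psi}, we find
\[
\Psi(Y)=\prod_{i<j}(1+y_i+y_j)=2^{-D}s_{\delta_n}(1+2y_1,\dots,1+2y_n).
\]
By \cite[I.3, Ex.~10]{M} and Aitken's determinant for $f^{\lambda/\mu}$,
\[
\psi_\mu=2^{m-D}\det\left(\binom{2n-2i}{\mu_j+n-j}\right)_{1\leq i,j\leq n}
=2^{m-D}\,\frac{\prod_i(2n-2i)!}{\prod_j(\mu_j+n-j)!}\,\frac{f^{\delta_n/\mu}}{(D-m)!}.
\]
Divide by $\psi_\emptyset=1$, and note that $\tN_\mu=s_{\mu'}(1^{k+1})\prod_{\square\in\mu}(n+c(\square))$ by \eqref{eq:hooks}. This gives
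\[
\psi_\mu\tN_\mu=2^mD(D-1)\cdots(D-m+1)\,\frac{f^{\delta_n/\mu}}{f^{\delta_n}}\,s_{\mu'}(1^{k+1}).
\]

Let $\chi^*(\nu)$ be the character of $S_D$ indexed by $\delta_n$, divided by its degree, and evaluated at cycle type $(\nu,1,\dots,1)$. By the branching rule,
\[
\sum_{|\mu|=m}\frac{f^{\delta_n/\mu}}{f^{\delta_n}}\,s_\mu=\sum_{|\nu|=m}\frac{\chi^*(\nu)}{z_\nu}\,p_\nu.
\]
All hook lengths of $\delta_n$ are odd, so $\chi^*$ vanishes on permutations with an even cycle. In particular the right side is unchanged by $s_\mu\mapsto s_{\mu'}$. We obtain \eqref{eq:Sidentity} with $\chi^*$ in place of $\chi$.

It remains to show that $\chi^*$ satisfies \eqref{eq:rec}. Let $\sigma$ have type $(\nu,2j,1,\dots,1)$, with all $\nu_i$ odd. The sum of all transpositions $\tau$ is central, and $\chi^*(\sigma)=0$, so $\sum_\tau\chi^*(\sigma\tau)=0$. Only those $\tau$ which remove the even cycle contribute. They may cut it into two odd cycles, join it to a cycle $\nu_i$, or join it to one of the other fixed points. Counting the three cases,
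\[
j\sum_{\substack{a+b=2j\\a,b\text{ odd}}}\chi^*(\nu,a,b)+2j\sum_i\nu_i\chi^*(\nu+2je_i)+2j(D-|\nu|-2j)\chi^*(\nu,2j+1)=0.
\]
This is \eqref{eq:rec}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:growth}]
Let $k$ be a non-integer with $-1/2<k\leq7/2$. Then $D<2$ and $D\neq0,1$. By induction, \eqref{eq:rec} shows that every $\chi(\nu)$ is positive. So $\Gamma(-D)S(k)>0$.

We next show that $W(k)>0$. For $0<\theta<\pi$, the function $\varphi(y)=-\arg(1-ye^{i\theta})$ is increasing on $[0,1]$, with values in $[0,\pi/2)$. The fraction in \eqref{eq:wp} has argument
\[
\big(\varphi(1)-\varphi(q)\big)-\big(\varphi(q)-\varphi(q^2)\big)\in(-\pi/2,\pi/2),
\]
and so has positive real part. The integrand takes conjugate values at $\pm\theta$. Hence $w_p(k)>0$, and $W(k)>0$.

Thus $\Theta(k)\neq0$. Since $\Theta$ is entire, its zeros form a discrete set. Finally, $g$ has no zeros in $\Re k>-1/2$.
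\end{proof}

\section{From ratios to non-integer moments}\label{sec:moments}

Fix $k$ with $\Re k\geq0$. We may suppose that $\eta\leq1/10$ and $\delta<1$. Put
\[
\ell=\log T,\qquad\epsilon=\ell^{-E},\qquad M=2\lceil E'\log\ell\rceil,
\]
where $E\geq1$, and $E'$ is large in terms of $E$ and $k$. We take $T$ large and $T\leq t\leq2T$, so that $x=\ell+O(1)$.

It is important that the letter $C$ always denotes a constant depending only on $k$ and $\eta$. Implied constants may depend on all the fixed parameters.

\subsection{Swaps with complex multiplicities}

Let $\Gamma$ consist of the two segments which leave $\epsilon/4$ at angles $\pm\pi/4$ and end on the line $\Re u=\eta$, oriented upwards. Let $\Omega=\{\epsilon/2+w:|\arg w|<\pi/8\}$. For alphabets $A,B$ with points in $\Omega$, define
\begin{multline}\label{eq:Phi}
\Phi_x[f](A,B)=Z(A,B)\sum_{m=0}^M\frac{(-1)^m}{m!^2(2\pi i)^{2m}}\int_{\Gamma^{2m}}e^{xp_1(X)}f(A+X,B-X^-)\\
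\times\det\Big(\frac1{u_i+v_j}\Big)^2\prod_{i=1}^mQ_{A,B}(u_i)Q_{B,A}(v_i)\,du_i\,dv_i,
\end{multline}
where
\[
X=\sum_{i=1}^m([-v_i]-[u_i]),\qquad Q_{A,B}(u)=\prod_{\beta\in B}(\beta+u)\prod_{\alpha\in A}(\alpha-u)^{-1}.
\]

Suppose for a moment that the multiplicities are $\pm1$, with at most $M$ positive ones in each alphabet, and that $\Gamma$ is closed up so as to enclose the points. Then
\begin{equation}\label{eq:residue}
\Phi_x[f](A,B)=\cR_x[f](A,B).
\end{equation}
Indeed, the only poles are at points of positive multiplicity, and the determinant vanishes if one of them is used twice. Each swap thus arises $m!^2$ times. By Cauchy's evaluation of the determinant, the corresponding residue is the term of \eqref{eq:R}.

From now on $\Gamma$ is open again. When $A=B=\kappa[\epsilon]$, we regard $f$ as a function of $X$, and write $F_\kappa[f]$ for \eqref{eq:Phi}. Call a series $f$ in the $p_j(X)$ \emph{admissible} if it is holomorphic on the balanced alphabets whose points have modulus at most $1/7$, and is bounded there by $\exp(O(1+\|X\|^{12}))$. By Lemma~\ref{lem:euler} and \eqref{eq:smooth}, the function $H(\kappa[\epsilon]+X,\kappa[\epsilon]-X^-)$ is admissible, uniformly for bounded $\kappa$.

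\begin{lemma}\label{lem:bound}
Let $|\kappa|\leq4|k|+4$ and $R\geq0$. If $f$ is admissible and has no terms of degree less than $R$, then $F_\kappa[f]\ll x^{-R}\epsilon^{-C}$.
\end{lemma}

\begin{proof}
Schwarz's lemma, applied to dilates of $X$, gives $f(X)\ll\|X\|^R$ for $\|X\|\leq1/7$. In \eqref{eq:Phi} we have $\|X\|\leq M$, and $M^{11}=o(x)$. So $f(X)\ll\|X\|^Re^{x\|X\|/4}$ throughout. On $\Gamma$ we have $\Re u\geq|u|/\sqrt2$, whence $e^{xp_1(X)}f(X)\ll x^{-R}$. Also $Z(A,B)=(2\epsilon)^{-\kappa^2}$, and $Q_{A,B}(u)=((\epsilon+u)/(\epsilon-u))^\kappa$ is bounded by $C$.

Let $\mathcal K$ be the operator on $L^2(\Gamma,|du|)$ with kernel $1/(u+v)$. For any $C_1>0$,
\begin{multline}\label{eq:fredholm}
\sum_{m\geq0}\frac{C_1^m}{m!^2}\int_{\Gamma^{2m}}\Big|\det\Big(\frac1{u_i+v_j}\Big)\Big|^2|du|\,|dv|=\det(1+C_1\mathcal K\mathcal K^*)\\
\leq\exp\Big(C_1\int_{\Gamma^2}\frac{|du|\,|dv|}{|u+v|^2}\Big).
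\end{multline}
The last integral is at most an absolute constant times $\log(1/\epsilon)$.
\end{proof}

We shall twice remove the shift $\epsilon$ by means of an elementary inequality. If $L,L_0$ are real and $L-L_0\geq-O(1)$, then
\begin{equation}\label{eq:unshift}
|e^{kL}-e^{kL_0}|\ll e^{(\Re k)L}\,|L-L_0|^{1/2}.
\end{equation}
This is where $\Re k\geq0$ is used.

\subsection{Comparison with unitary matrices}

We evaluate $F_k[s_\lambda]$ by comparing it with an average over $U(N)$, weighted by a polynomial in traces. Haar measure weighted by a function of the traces also appears in Sawin's model for $L$-functions over function fields \cite{Sa}.

\begin{proposition}\label{prop:schur}
For each partition $\lambda$,
\[
F_k[s_\lambda]=g(k)N_\lambda(k)x^{k^2-|\lambda|}+O(\epsilon^{1/2}x^C).
\]
\end{proposition}

\begin{proof}
Write $x=N+\theta$, with $N$ an integer and $0\leq\theta<1$. Let $\E$ denote the Haar average over $U\in U(N)$.

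\emph{Step 1: an exact formula.} Let $\log\phi=\sum_{j\neq0}V_jz^j$ be analytic near the unit circle. Write $\phi=\phi_+\phi_-$, according to the sign of $j$. The identity of Geronimo--Case and Borodin--Okounkov \cite{GC,BO} states that
\[
\E\det\phi(U)=\exp\Big(\sum_{j\geq1}jV_jV_{-j}\Big)\det(1-\mathcal L)_{\ell^2\{N,N+1,\dots\}},
\]
where, with subscripts denoting Fourier coefficients,
\[
\mathcal L(i,j)=\sum_{n\geq1}(\phi_-/\phi_+)_{i+n}(\phi_+/\phi_-)_{-j-n}.
\]
For $A,B$ with points near $\epsilon$, take
\[
\phi_+=\prod_{\alpha\in A}(1-e^{-\alpha}z),\qquad
\phi_-=\exp\Big(\sum_{j\leq R}t_jz^{-j}\Big)\prod_{\beta\in B}(1-e^{-\beta}/z).
\]
Write the two Fourier coefficients as integrals, with $z=e^u$ and $z=e^{-v}$. We may integrate over $\Gamma'$, the contour $\Gamma$ prolonged vertically to $\eta\pm i\pi$. Expand the Fredholm determinant and sum the geometric series. The result is \eqref{eq:Phi} with the following changes:
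\begin{itemize}
\item $x$ is replaced by $N$, the contour is $\Gamma'$, and all $m\geq0$ occur;
\item each linear factor $s$ of $Z$ and $Q$ is replaced by $1-e^{-s}$, and the entries of the determinant become $1/(2\sinh\frac{u_i+v_j}2)$;
\item $f=\exp(-\sum t_j\langle A+X,e^{-js}\rangle)$.
\end{itemize}
The second change amounts to multiplying $f$ by $H_U(A+X,B-X^-)$, where
\[
H_U(A,B)=\prod_{s\in A*B}\frac s{1-e^{-s}}.
\]

Let $\omega$ be a polynomial in $R$ variables. Write $\omega(A)$ for its value at the numbers $\langle A,e^{-js}\rangle$, $1\leq j\leq R$, and $\omega(U)$ for its value at the numbers $-\operatorname{tr}U^{-j}$. Differentiating in the $t_j$ at $0$, we obtain
\begin{equation}\label{eq:BO}
\E\Big[\omega(U)\prod_{\alpha\in A}\det(1-e^{-\alpha}U)\prod_{\beta\in B}\det(1-e^{-\beta}U^{-1})\Big]=\Phi_N'[\omega H_U](A,B).
\end{equation}
The prime indicates the contour $\Gamma'$ and the sum over all $m$.

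\emph{Step 2: the choice of $\omega$.} For balanced $X$, the quantity $\langle X,(1-e^{-s})^j\rangle$ is $p_j(X)$ plus a series in the higher power sums. It is also an affine function of the numbers $\langle k[\epsilon]+X,e^{-ns}\rangle$, $1\leq n\leq j$. Solving a triangular system, we find for each $R>|\lambda|$ a polynomial $\omega_\epsilon$ such that
\begin{equation}\label{eq:omega}
\omega_\epsilon(k[\epsilon]+X)\,H_U(k[\epsilon]+X,k[\epsilon]-X^-)\,e^{-\theta p_1(X)}-s_\lambda(X)
\end{equation}
has no terms of degree less than $R$. The coefficients of $\omega_\epsilon$ are holomorphic in $\epsilon$ near $0$. Those of $\omega_0$ are polynomials in $k$ and $\theta$.

Take $A=B=k[\epsilon]$ in \eqref{eq:BO}. We have $\omega_\epsilon(A+X)\ll2^m$, and the bound in \eqref{eq:fredholm} holds equally for the $\sinh$ kernel on $\Gamma'$. So the terms with $m>M$ contribute $O(2^{-M}\epsilon^{-C})$. The vertical parts of $\Gamma'$ contribute $O(e^{-\eta N}\epsilon^{-C})$. Applying Lemma~\ref{lem:bound} to \eqref{eq:omega}, with $R$ large in terms of $E$ and $k$, we conclude that
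\[
F_k[s_\lambda]=\E\big[\omega_\epsilon(U)|\det(1-e^{-\epsilon}U)|^{2k}\big]+O(\epsilon).
\]

\emph{Step 3: removing the shift.} Let $L=2\log|\det(1-e^{-\epsilon}U)|$ and $L_0=2\log|\det(1-U)|$. For $|z|=1$ we have $|1-e^{-\epsilon}z|^2\geq e^{-\epsilon}|1-z|^2$, so $L-L_0\geq-N\epsilon$. Both $L$ and $L_0$ have mean $0$. Hence $\E|L-L_0|\leq2N\epsilon$.

For $\Re\kappa\geq0$, Keating and Snaith \cite{KS} showed that
\begin{equation}\label{eq:KS}
\E\,e^{\kappa L_0}=g(\kappa)\frac{G(N+1)G(N+2\kappa+1)}{G(N+\kappa+1)^2}.
\end{equation}
By subharmonicity and rotation invariance, $\E\,e^{4(\Re k)L}\leq\E\,e^{4(\Re k)L_0}\ll N^C$. A fixed polynomial in the traces has moments bounded independently of $N$ \cite{DE}. So \eqref{eq:unshift} and H\"older's inequality give
\begin{equation}\label{eq:compare}
F_k[s_\lambda]=\E\big[\omega_0(U)|\det(1-U)|^{2k}\big]+O(\epsilon^{1/2}x^C).
\end{equation}

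\emph{Step 4: polynomiality in $k$.} A case of Kadell's integral \cite{K} is
\[
\frac{\E\big[s_\mu(U^{-1})|\det(1-U)|^{2k}\big]}{\E|\det(1-U)|^{2k}}=\prod_{\square\in\mu}\frac{(N+c(\square))(c(\square)-k)}{h(\square)(N+k+c(\square))}.
\]
(The left side is a ratio of minors of the Toeplitz matrix with entries $(-1)^n\binom{2k}{k+n}$, so it is rational in $k$. For integer $k$ the formula follows from the dual Jacobi--Trudi identity and \eqref{eq:hooks}.) Combining this with \eqref{eq:KS} and the asymptotic series for $\log G$, we get
\[
\E\big[\omega_0(U)|\det(1-U)|^{2k}\big]=g(k)x^{k^2}\Big(\sum_{j<R}\pi_j(k,\theta)x^{-j}+O(x^{-R})\Big).
\]
The sum is finite, and the $\pi_j$ are polynomials.

To identify them, keep $\lambda$ and $R$ fixed and let $k$ be any positive integer. In \eqref{eq:BO}, let $A$ and $B$ be sums of $k$ distinct points. For large $N$ we can move the contours to $+\infty$, which gives $\cR_N[\omega_0H_U](A,B)$, as in \eqref{eq:residue}. Both sides are analytic in the points, and we let these tend to $0$. By Lemma~\ref{lem:integer}, with $f=\omega_0(A)H_U(A,B)e^{-\theta p_1(A)}$, and by \eqref{eq:omega}, the average equals
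\[
g(k)N_\lambda(k)x^{k^2-|\lambda|}+O(x^{k^2-R}).
\]
So $\pi_{|\lambda|}=N_\lambda$, and the other $\pi_j$ vanish, for all positive integers $k$ and all $\theta\in[0,1)$. Being polynomials, they satisfy these identities for all $k$. Substituting into \eqref{eq:compare}, with $R$ large, completes the proof.
\end{proof}

Now split $H(k[\epsilon]+X,k[\epsilon]-X^-)$ into its terms of degree less than $R$ and a remainder. Its Schur coefficients are $b_\lambda(k)+O(\epsilon)$. For $R$ large in terms of $E$ and $k$, Lemma~\ref{lem:bound} and Proposition~\ref{prop:schur} give, unconditionally,
\begin{equation}\label{eq:model}
F_k[H]=\sum_{r<R}c_r(k)x^{k^2-r}+O(\epsilon^{1/2}x^C).
\end{equation}

\subsection{Moments of the logarithm}

We now assume RH and Hypothesis R. Write $\E_T$ for the average over $t\in[T,2T]$, and put
\[
L(t)=2\log|\zeta(\tfrac12+\epsilon+it)|,\qquad\bar F(\kappa)=\E_T\,F_\kappa[H].
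\]
The function $\bar F$ is entire.

\begin{proposition}\label{prop:log}
Uniformly for $0\leq n\leq M$, we have $\E_T\,L^n=\bar F^{(n)}(0)+O(e^{-M^2})$.
\end{proposition}

\begin{proof}
For alphabets with points in $\Omega$, let
\[
\cE(A,B)=\E_T\big[\zeta_A(\tfrac12+it)\zeta_B(\tfrac12-it)-\Phi_x[H](A,B)\big].
\]
On RH, this is entire in the multiplicities and holomorphic in the points.

\emph{Step 1: integer multiplicities.} Let $A$ and $B$ each have at most $M$ points of multiplicity $1$ and at most $M$ of multiplicity $-1$, all in $\Omega$ and of modulus at most $\eta/2$. Close $\Gamma$ by a vertical segment. The integrand of \eqref{eq:Phi} involves $O(M^2)$ linear factors, of which those in denominators have size $\gg\epsilon$. Also $|H|\leq\exp(O(M^{12}))$. The new segment therefore contributes at most $\exp(M^{O(1)}-\eta x)$. By \eqref{eq:residue} and Hypothesis R,
\begin{equation}\label{eq:Esmall}
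\cE(A,B)\ll\exp(-\ell^\delta).
\end{equation}

\emph{Step 2: differentiation.} As in \cite{CS}, we differentiate the numerators and then set them equal to the denominators. Taylor's theorem in the multiplicities gives
\[
\cE(A,B)=\sum_{i,j\geq0}\frac{\langle A^{\otimes i}\otimes B^{\otimes j},\cE_{ij}\rangle}{i!\,j!},
\]
where $\cE_{ij}$ is holomorphic on $\Omega^{i+j}$ and symmetric in each of its two groups of variables. Take
\[
A=\sum_{a\leq i}([\alpha_a]-[\gamma_a]),\qquad B=\sum_{b\leq j}([\beta_b]-[\gamma_b']).
\]
Differentiate once in each $\alpha_a$ and $\beta_b$, and set $\alpha=\gamma$, $\beta=\gamma'$. Only the $(i,j)$ term survives, and the result is $\partial_1\cdots\partial_{i+j}\cE_{ij}(\gamma,\gamma')$.

Let $|w-\eta/4|\leq\eta/20$, and let the $\gamma_a,\gamma_b'$ lie on the segment from $w$ to $\epsilon$. For $i+j\leq M$, Cauchy's estimate on circles of radius $\epsilon/8$, together with \eqref{eq:Esmall}, bounds this derivative by $O((8/\epsilon)^M\exp(-\ell^\delta))$. Integrate each variable from $w$ to $\epsilon$, and sum over $i+j=n$ with weights $\binom ni$. Writing $A_w=[\epsilon]-[w]$, we obtain
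\begin{equation}\label{eq:Delta}
\Delta_n(w):=\partial_\kappa^n\,\cE(\kappa A_w,\kappa A_w)\big|_{\kappa=0}\ll\exp(-\ell^\delta/2).
\end{equation}

\emph{Step 3: sending $w$ to infinity.} The function $\Delta_n$ is holomorphic in the sector $\Sigma=\{\eta/20+w:|\arg w|<\pi/8\}$. Put $\Delta_n(\infty)=\E_TL^n-\bar F^{(n)}(0)$. We claim that, for an absolute constant $C_0\geq2$ and all $w\in\Sigma$,
\begin{equation}\label{eq:sector}
|\Delta_n(w)|\leq\exp(M^{C_0}),\qquad|\Delta_n(w)-\Delta_n(\infty)|\leq2^{-\Re w}\exp(M^{C_0}).
\end{equation}

The zeta function contributes to $\Delta_n(w)$ the average of
\[
\big(L(t)-\log\zeta(\tfrac12+w+it)-\log\zeta(\tfrac12+w-it)\big)^n.
\]
On RH, \cite[Theorem 9.6(B)]{T} gives $L(t)\ll\ell\log(1/\epsilon)$, and the other two logarithms are $O(\ell\,2^{-\Re w})$. So this part satisfies \eqref{eq:sector}.

For the other part, consider $\Phi_x[H](A,A)$ with $A=\kappa[\epsilon]-\tau[w]$, where $|\kappa|\leq1$ and $|\tau|\leq2^{\Re w}$. Since $|\tau p^{-jw}|\leq1$, Lemma~\ref{lem:euler} applies with $K\ll M$. If $|w|\leq3$, the remaining factors are bounded as in Step~1. If $|w|>3$, the factors of $Z$, $Q$ and $H/\cA$ that involve $w$ combine into $\zeta(1+2w)^{\tau^2}$ and $O(M)$ terms $\zeta(1+w+s)^{O(|\tau|)}$ with $|s|\leq1/7$. Each of these is bounded. In both cases $|\Phi_x[H](A,A)|\leq\exp(M^{O(1)})$. By Schwarz's lemma in $\tau$, the values at $\tau=\kappa$ and $\tau=0$ differ by at most $2^{-\Re w}\exp(M^{O(1)})$. Cauchy's estimate in $\kappa$ now proves \eqref{eq:sector}.

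Map $\Sigma$ conformally onto the unit disc, sending $\eta/4$ to $0$. A large real $w$ goes to a point at distance $\asymp w^{-4}$ from the boundary. By \eqref{eq:Delta}, \eqref{eq:sector}, and Hadamard's three circles theorem,
\[
|\Delta_n(w)|\leq\exp\big(M^{C_0}-c\,\ell^\delta w^{-4}\big)
\]
for some $c>0$. Take $w=M^{C_0+1}$. Since $\ell^\delta$ exceeds every fixed power of $M$, the second bound in \eqref{eq:sector} gives $\Delta_n(\infty)\ll e^{-M^2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:moments}}

Let $L_0(t)=2\log|\zeta(1/2+it)|$. On RH, the Hadamard product and Stirling's formula give, for $0\leq\sigma\leq1/\ell$,
\begin{equation}\label{eq:hadamard}
2\log|\zeta(\tfrac12+\sigma+it)|-L_0(t)=\sum_\gamma\log\Big(1+\frac{\sigma^2}{(t-\gamma)^2}\Big)+O(\sigma\ell),
\end{equation}
where $\gamma$ runs over the ordinates of the zeros. Each summand is non-negative, increases with $\sigma$, and has integral $2\pi\sigma$ over the real line. Hence
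\[
L-L_0\geq-O(1),\qquad\E_T|L-L_0|\ll\epsilon\ell,\qquad
L\leq2\log|\zeta(\tfrac12+\tfrac1\ell+it)|+O(1).
\]
Apply \eqref{eq:Esmall} and Lemma~\ref{lem:bound} with $E=1$ and $A=B=\lceil2\Re k\rceil\,[1/\ell]$. With the last inequality, this gives
\begin{equation}\label{eq:upper}
\E_T\,e^{2(\Re k)L}\ll\ell^C.
\end{equation}
By \eqref{eq:unshift} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:last1}
M_k(T)/T=\E_T\,e^{kL}+O(\epsilon^{1/2}\ell^C).
\end{equation}

Put $\rho=4|k|+4$ and $n_0=M/2$. Lemma~\ref{lem:bound} and Cauchy's estimate give $\bar F^{(n)}(0)\ll n!\,\rho^{-n}\epsilon^{-C}$ for all $n$. By Proposition~\ref{prop:log}, $\E_TL^M\ll M!\,\rho^{-M}\epsilon^{-C}$. Since $L$ is real,
\[
\Big|e^{kL}-\sum_{n<n_0}\frac{(kL)^n}{n!}\Big|\leq\frac{|kL|^{n_0}}{n_0!}\big(1+e^{(\Re k)L}\big).
\]
By the Cauchy--Schwarz inequality, \eqref{eq:upper}, and $\sqrt{M!}\leq2^{n_0}n_0!$, the average of the right side is $O(2^{-n_0}\epsilon^{-C})$. The terms with $n\geq n_0$ in the Taylor series of $\bar F(k)$ satisfy the same bound. As $E'$ is large, Proposition~\ref{prop:log} yields
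\begin{equation}\label{eq:last2}
\E_T\,e^{kL}=\bar F(k)+O(\epsilon).
\end{equation}

Combining \eqref{eq:model}, \eqref{eq:last1} and \eqref{eq:last2}, we have for all large $R$,
\[
M_k(T)=\int_T^{2T}\sum_{r<R}c_r(k)x^{k^2-r}\,dt+O\big(T\ell^{\,C-E/2}\big).
\]
The constant $C$ does not depend on $E$. Choose $E$ so that $C-E/2\leq\Re(k^2)-J$, and absorb the terms with $r\geq J$ into the error. This proves Theorem~\ref{thm:moments}. \qed

\begin{thebibliography}{CFKRS2}

\bibitem[Al]{Al} A. Alexandrov, \emph{Cut-and-join description of generalized Brezin--Gross--Witten model}, Adv. Theor. Math. Phys. \textbf{22} (2018), 1347--1399.

\bibitem[BO]{BO} A. Borodin and A. Okounkov, \emph{A Fredholm determinant formula for Toeplitz determinants}, Integral Equations Operator Theory \textbf{37} (2000), 386--396.

\bibitem[CFKRS]{CFKRS} J. B. Conrey, D. W. Farmer, J. P. Keating, M. O. Rubinstein, and N. C. Snaith, \emph{Integral moments of $L$-functions}, Proc. London Math. Soc. \textbf{91} (2005), 33--104.

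\bibitem[CFKRS2]{CFKRS2} J. B. Conrey, D. W. Farmer, J. P. Keating, M. O. Rubinstein, and N. C. Snaith, \emph{Lower order terms in the full moment conjecture for the Riemann zeta function}, J. Number Theory \textbf{128} (2008), 1516--1554.

\bibitem[CFZ]{CFZ} J. B. Conrey, D. W. Farmer, and M. R. Zirnbauer, \emph{Autocorrelation of ratios of $L$-functions}, Commun. Number Theory Phys. \textbf{2} (2008), 593--636.

\bibitem[CS]{CS} J. B. Conrey and N. C. Snaith, \emph{Correlations of eigenvalues and Riemann zeros}, Commun. Number Theory Phys. \textbf{2} (2008), 477--536.

\bibitem[D]{D} P.-O. Dehaye, \emph{Combinatorics of lower order terms in the moment conjectures for the Riemann zeta function}, arXiv:1201.4478.

\bibitem[DE]{DE} P. Diaconis and S. N. Evans, \emph{Linear functionals of eigenvalues of random matrices}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2615--2633.

\bibitem[DGH]{DGH} A. Diaconu, D. Goldfeld, and J. Hoffstein, \emph{Multiple Dirichlet series and moments of zeta and $L$-functions}, Compositio Math. \textbf{139} (2003), 297--360.

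\bibitem[FO]{FO} P. Flajolet and A. Odlyzko, \emph{Singularity analysis of generating functions}, SIAM J. Discrete Math. \textbf{3} (1990), 216--240.

\bibitem[GC]{GC} J. S. Geronimo and K. M. Case, \emph{Scattering theory and polynomials orthogonal on the unit circle}, J. Math. Phys. \textbf{20} (1979), 299--310.

\bibitem[GHRR]{GHRR} I. P. Goulden, D. K. Huynh, Rishikesh, and M. O. Rubinstein, \emph{Lower order terms for the moments of symplectic and orthogonal families of $L$-functions}, arXiv:1203.4647.

\bibitem[Ha]{Ha} A. J. Harper, \emph{Sharp conditional bounds for moments of the Riemann zeta function}, arXiv:1305.4618.

\bibitem[HRS]{HRS} W. Heap, M. Radziwi\l\l, and K. Soundararajan, \emph{Sharp upper bounds for fractional moments of the Riemann zeta function}, Q. J. Math. \textbf{70} (2019), 1387--1396.

\bibitem[HS]{HS} W. Heap and K. Soundararajan, \emph{Lower bounds for moments of zeta and $L$-functions revisited}, Mathematika \textbf{68} (2022), 1--14.

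\bibitem[HR]{HR} G. A. Hiary and M. O. Rubinstein, \emph{Uniform asymptotics for the full moment conjecture of the Riemann zeta function}, J. Number Theory \textbf{132} (2012), 820--868.

\bibitem[K]{K} K. W. J. Kadell, \emph{The Selberg--Jack symmetric functions}, Adv. Math. \textbf{130} (1997), 33--102.

\bibitem[KS]{KS} J. P. Keating and N. C. Snaith, \emph{Random matrix theory and $\zeta(1/2+it)$}, Comm. Math. Phys. \textbf{214} (2000), 57--89.

\bibitem[L]{L} A. Lascoux, \emph{Classes de Chern d'un produit tensoriel}, C. R. Acad. Sci. Paris S\'er. A \textbf{286} (1978), 385--387.

\bibitem[M]{M} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[RS]{RS} M. Radziwi\l\l\ and K. Soundararajan, \emph{Continuous lower bounds for moments of zeta and $L$-functions}, Mathematika \textbf{59} (2013), 119--128.

\bibitem[Sa]{Sa} W. Sawin, \emph{A refined random matrix model for function field $L$-functions}, preprint, 2024.

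\bibitem[S1]{S1} K. Soundararajan, \emph{Moments of the Riemann zeta function}, Ann. of Math. \textbf{170} (2009), 981--993.

\bibitem[S2]{S2} K. Soundararajan, \emph{The distribution of values of zeta and $L$-functions}, Proceedings of the ICM 2022, arXiv:2112.03389.

\bibitem[T]{T} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford University Press, 1986.

\end{thebibliography}

\end{document}
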